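\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_p}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The non-vanishing of $L$-invariants for symmetric powers of modular forms: the positive slope case}
\author{Claude}
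\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq11$. For every symmetric power with a trivial zero at the near-central points, we prove that the Greenberg--Benois $L$-invariant is non-zero for all but finitely many newforms of fixed level prime to $p$ and bounded positive slope. Over a totally real field in which $p$ splits completely, the $L$-invariant is a determinant of size the degree of the field, and we prove that it is generically non-zero in every family of positive slope. No hypothesis is made on the residual representation. The main step is to show that every such family passes through Steinberg points with non-zero Fontaine--Mazur invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

When the interpolation factor of a $p$-adic $L$-function has $e$ vanishing terms at a critical point, the exceptional zero conjecture makes two predictions. The first is that the $e$th Taylor coefficient is the archimedean $L$-value, suitably normalized, times an arithmetic $L$-invariant. This invariant was defined by Greenberg \cite{Gr} for ordinary representations and by Benois \cite{Be} for semistable ones. The second is that the $L$-invariant is not zero. Without the second prediction, the first neither determines the order of vanishing nor recovers the $L$-value.

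This article concerns the second prediction. Let $f$ be a $p$-stabilized Hilbert eigenform over a totally real field $F$ in which $p$ splits completely, with Galois representation $V_f$. For odd $m$, the representation $\Sym^{2m}V_f\otimes\det^{-m}$ is expected to have a trivial zero of order $[F:\QQ]$. Write $\LL_m(f)$ for its $L$-invariant.

\begin{conjecture}[Non-vanishing of the $L$-invariant]\label{conj}
One has $\LL_m(f)\neq0$.
\end{conjecture}

In Theorems \ref{thmA} and \ref{thmB} we prove, for $p\geq11$ and every odd $m$, that this holds generically in every $p$-adic family of positive slope. Over $\QQ$, this means that it has at most finitely many exceptions among the newforms of a given level whose slope lies in a given interval $(0,h]$. Over $F$, the exceptions lie locally in a proper analytic subset of the family.

Here is what was known. For ordinary CM forms over $\QQ$, Harron \cite{Ha13} shows that $\LL_m(f)$ is a non-zero multiple of the logarithm of the unit root, which settles the conjecture. For CM forms over $F$ one meets Gross's regulator; see \cite{Fe} for an account of recently announced transcendence results bearing on it, none of which is used here. For an elliptic curve over $\QQ$ with multiplicative reduction, $\LL_m$ comes from the Tate period \cite{Gr} and is non-zero by \cite{BDGP}. For a form without CM and of level prime to $p$, the invariant is a global one, and no expression for it in terms of logarithms of algebraic numbers is expected. When $F=\QQ$ and $m=1$, it is a multiple of the logarithmic derivative of the $U_p$-eigenvalue \cite{Hi04,Mo}. Generic non-vanishing then amounts to this eigenvalue being non-constant; examples are computed in \cite{DHH}. For $m>1$, the formulas of \cite{Ha12,HJ} involve derivatives on the eigenvariety of a larger group, in directions transverse to the family of symmetric powers. For $F\neq\QQ$ they involve a Jacobian determinant. In either case non-constancy is of no help. Non-vanishing for higher powers is conjectured in \cite{Zh}, and the recent comparison theorems of \cite{BGW} concern forms that are Steinberg at $p$.

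We use an idea of Hida's \cite{Hi04,Hi07}: at a point that is Steinberg at $p$ the $L$-invariant becomes local, and if it is non-zero there then it is generically non-zero in the family. The problem is to find such a point on an \emph{arbitrary} irreducible component. This is done in Theorem \ref{thmSt}. When the residual representation is reducible and very generic at $p$, that theorem is close to known consequences of the ghost conjecture of Bergdall--Pollack \cite{BP}, proved in this case by Liu, Truong, Xiao and Zhao; see \cite[\S9]{LTXZ2} and \cite{An}. We apply the ghost conjecture not to the given component but to infinitely many auxiliary eigencurves. Away from integral weights the component cannot meet these curves, because its residual representation differs from theirs. This traps its slopes between ghost slopes. Near a classical weight $k$, the ghost slopes close in on $(k-2)/2$ and force the component through Steinberg points. The speed at which they close in prevents the resulting branches from sharing a tangent, and the tangents are the Fontaine--Mazur invariants.

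The method has limits. It says nothing about a family of slope zero that has no Steinberg point, it does not decide Conjecture \ref{conj} for a prescribed form, and it inherits the condition $p\geq11$ from \cite{LTXZ2}. We do not address the first of the two predictions above. The elementary estimates that we need for the ghost series are proved in the appendix.

\subsection{Notation and conventions}
The prime $p$ is at least $11$ and $m\geq1$ is a fixed odd integer. We normalize $v(p)=1$ and $\log_p(p)=0$. Coefficients lie in a finite extension $E$ of $\QQ_p$, which we enlarge freely. Let $\RR$ be the Robba ring and $\RR(\delta)$ the rank one $(\varphi,\Gamma)$-module attached to a character $\delta$ of $\QQ_p^\times$. We write $z$ for the identity character, so that the cyclotomic character is $z|z|$, and $\omega$ for the Teichm\"uller character. The space $H^1(\RR)=\Hom(\QQ_p^\times,E)$ has basis $\log_p,\ord_p$. For the cohomology of $\RR(\delta)$ we refer to \cite{Co,KPX}.

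\subsection{Eigenvarieties}
Let $F$ be a totally real field in which $p$ splits completely, and $\Sigma$ its set of primes above $p$. The symbol $\EE$ denotes one of the following reduced eigenvarieties, formed with the good Hecke operators and the $U_\pp$:
\begin{itemize}
\item for $F=\QQ$, the cuspidal eigencurve of any tame level \cite{CM,Bu};
\item the eigenvariety of a totally definite quaternion algebra over $F$ split at $\Sigma$, of any tame level, with a fixed algebraic central character unramified at $\Sigma$ \cite{Bu}.
\end{itemize}
Given $T\subseteq\Sigma$ and classical weights and characters at the primes of $\Sigma\setminus T$, the forms that are classical at those primes define a partial eigenvariety $\EE_T\subseteq\EE$ (see \cite{JN}). It is equidimensional of dimension $|T|$. Each of its components has Zariski open image in the weight space at $T$. A point with classical weights $k_\pp\geq2$ and slopes less than $k_\pp-1$ for $\pp\in T$ is classical.

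A point $P$ carries a Galois representation $V_P$, whose reduction is constant on each component. For each $\pp\in\Sigma$ it also carries an integrally normalized $U_\pp$-eigenvalue $\alpha$, a weight $\kappa:\ZZ_p^\times\to E^\times$, and two characters $\delta_1,\delta_2$ of $\QQ_p^\times$. Put $\psi=\delta_1/\delta_2$. We add a subscript $\pp$ when necessary. In local arguments at $\pp$ we twist by a family of characters, and rescale $\alpha$ by a constant unit, so that
\[
\delta_1(p)=\delta_2(p)^{-1}=\alpha,\qquad \delta_1|_{\ZZ_p^\times}=1,\qquad\delta_2|_{\ZZ_p^\times}=z\kappa^{-1}.
\]
Let $D$ be the $(\varphi,\Gamma)$-module of $V_P$ at $\pp$. By \cite{Ki} and \cite[\S6]{KPX}, there is a non-zero map $\RR(\delta_1)\to D$. It gives an exact sequence
\begin{equation}\label{tri}
0\to\RR(\delta_1)\to D\to\RR(\delta_2)\to0
\end{equation}
if $\kappa$ is not locally an integral power of $z$, and also if $P$ is classical with $v(\alpha)<k_\pp-1$.

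An irreducible component of $\EE_T$ has no boundary, so the maximum principle applies to $\alpha_\pp$. Hence the slope $v(\alpha_\pp)$ is either zero everywhere on the component or positive everywhere.

\section{The arithmetic $L$-invariant}

Call a point $P$ \emph{admissible} if it is a classical cusp form without CM and, for each $\pp\in\Sigma$, one has $v(\alpha_\pp)<k_\pp-1$ and none of $\psi_\pp,\dots,\psi_\pp^m$ is a power of $z$. We say that a classical point is \emph{Steinberg} at $\pp$ if its local component is a twist of the Steinberg representation. In that case $\psi_\pp=z^{k_\pp-1}|z|$ and $\alpha_\pp^2=p^{k_\pp-2}$, so the conditions at $\pp$ hold and $P$ does not have CM.

Let $P$ be admissible and put $W=\Sym^{2m}V_P\otimes\det^{-m}$. We write $H^1(F,W)$ for cohomology with ramification allowed at $p$, infinity and the bad primes. We need the following theorem of Newton and Thorne:
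\begin{equation}\label{NT}
\text{a class in $H^1(F,W)$ that is de Rham at every $\pp\in\Sigma$ is zero.}
\end{equation}
Indeed, $\Sym^mV_P$ is automorphic \cite{NT21,NT22}. It has enormous image because $P$ is not CM, so \cite[Theorem A]{NT23} applies to a twist of its restriction to a CM quadratic extension of $F$. As $m$ is odd, $W$ is a summand of the resulting adjoint representation of $G_F$. Thus $H^1_f(F,W)=0$. By purity, $H^1_f=H^1_g$ at the primes above $p$ and $H^1_f=H^1$ at the others.

At each $\pp$, the sequence \eqref{tri} filters the $(\varphi,\Gamma)$-module $M$ of $W$:
\[
M=M^{-m}\supset\dots\supset M^m\supset M^{m+1}=0,\qquad M^i/M^{i+1}=\RR(\psi^i).
\]
The quotient $M/M^0$ has no $H^0$ and no $H^2$. So $H^1(M^0)$ injects into $H^1(M)$, with codimension at most $m$. Let $S(P)\subseteq H^1(F,W)$ consist of the classes that lie in $H^1(M^0)$ at every $\pp$. The image of $s\in S(P)$ in $H^1(M^0/M^1)=H^1(\RR)$ can be written
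\[
\lambda_\pp(s)\log_p-\,o_\pp(s)\ord_p .
\]
If $\lambda_\pp(s)=0$, then this image is unramified. Since the Hodge--Tate weights of $M^1$ are positive, $s$ is then de Rham at $\pp$. By \eqref{NT}, the map $\lambda=(\lambda_\pp):S(P)\to E^\Sigma$ is injective. Complex conjugation has $m+1$ eigenvalues $-1$ on $W$, so the Euler characteristic formula gives $\dim S(P)\geq|\Sigma|$. Therefore $\lambda$ is bijective, and we set
\[
\mathbf{L}_m(P)=o\circ\lambda^{-1}\in\operatorname{End}(E^\Sigma),\qquad\LL_m(P)=\det\mathbf{L}_m(P).
\]
For semistable $P$ this is, up to sign, the invariant of Greenberg and Benois for the regular submodule given by $M^1$; compare \cite{Be,HJ}.

Suppose that $P$ is Steinberg at $\pp$. The extension class of \eqref{tri} is non-zero. Its annihilator under the perfect pairing $H^1(\RR)\times H^1(\RR(\psi))\to H^2(\RR(\psi))$ is spanned by $\log_p-\LL_\pp(P)\ord_p$, where $\LL_\pp(P)$ is the Fontaine--Mazur invariant \cite{Co,Be}. The next lemma is well known; the formula in (ii) is that of Greenberg--Stevens, Stevens and Colmez.

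\begin{lemma}\label{local}
Let $P$ be admissible.
\begin{enumerate}
\item[(i)] If $P$ is Steinberg at $\pp$, then $o_\pp=\LL_\pp(P)\lambda_\pp$ on $S(P)$.
\item[(ii)] Each $\EE_T$ through $P$ is \'etale over its weight space at $P$. If $P$ is Steinberg at $\pp\in T$, then $\LL_\pp(P)=-2\,\partial\log\alpha_\pp/\partial k_\pp$ at $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class of the extension $M^0/M^2$ is a non-zero multiple of that of \eqref{tri}. The image of $H^1(M^0)$ in $H^1(\RR)$ is killed by the cup product with this class, which gives (i).

A tangent vector to $\EE_T$ at $P$ gives a trianguline deformation \cite[\S6]{KPX}. This is an element of the space $S(P)$ formed with $m=1$, and its image at $\pp$ is
\[
d\log\psi_\pp=dk_\pp\log_p+2\,d\log\alpha_\pp\ord_p .
\]
The weights, the $\alpha_\pp$ and the Galois traces generate the local ring. So the injectivity of $\lambda$ shows that the weight map is unramified at $P$, and it is \'etale because $\EE_T$ has dimension $|T|$. The formula follows from (i).
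\end{proof}

Fix $c\in E$. For $T\subseteq\Sigma$, let $S^T(P)\subseteq S(P)$ be defined by
\[
o_\pp=c\lambda_\pp\quad(\pp\in T),\qquad\lambda_\pp=0\quad(\pp\notin T).
\]
Then $S^\emptyset(P)=0$, and $S^\Sigma(P)=0$ if and only if $c$ is not an eigenvalue of $\mathbf{L}_m(P)$. We say that a property of admissible points holds \emph{generically} on a component $Z$ if, in each affinoid open of $Z$, the admissible points where it fails lie in a nowhere dense Zariski closed subset.

\begin{lemma}\label{semi}
Let $Z$ be an irreducible component of $\EE_T$. If $S^T$ vanishes at one admissible point of $Z$, then it vanishes generically on $Z$.
\end{lemma}
\begin{proof}
The definition of $S^T(P)$ makes sense whenever $V_P$ is absolutely irreducible, the sequences \eqref{tri} exist, and $H^0(\RR(\psi_\pp^{-i}))=0$ for $1\leq i\leq m$. Call such points regular. They include the admissible points and a dense Zariski open subset of $Z$.

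Let $U$ be a connected affinoid in the normalization of $Z$. After a proper surjective base change, the $V_P$ come from a vector bundle with Galois action. By \cite[Theorem 6.3.9]{KPX}, we may also assume that the two maps in \eqref{tri} come from maps of families, up to twists by line bundles on the base. Define a family of $(\varphi,\Gamma)$-modules
\[
M^0=\Sym^m\!D\otimes\RR(\delta_1)^{\otimes m}\otimes(\det D)^{-m}.
\]
It maps to $M$ by multiplication, and to $\RR$ by means of the exterior product $D\otimes\RR(\delta_1)\to\det D$. At regular points these are the maps used above.

Let $\ell_\pp\subset H^1(\RR)$ be the constant line spanned by $\log_p-c\ord_p$ if $\pp\in T$, and by $\ord_p$ otherwise. Let $C$ be the mapping fibre of
\[
R\Gamma(F,W)\oplus\bigoplus_\pp R\Gamma(M^0_\pp)\longrightarrow\bigoplus_\pp\Big(R\Gamma(M_\pp)\oplus\big(H^1(\RR)/\ell_\pp\big)[-1]\Big).
\]
This is a perfect complex whose formation commutes with base change \cite{Po,KPX}. At a regular point, $H^0(M/M^0)=0$ shows that $H^1$ of the fibre of $C$ is $S^T(P)$. By semicontinuity and properness, there is a Zariski closed subset of $U$ whose regular points are exactly those with $S^T\neq0$. Whether this subset is all of $U$ is the same for two overlapping affinoids. The normalization of $Z$ is connected, so the lemma follows.
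\end{proof}

\section{Slopes on an irreducible curve}

In this section and the next, $Z$ is an irreducible component of a curve $\EE_{\{\pp\}}$, of positive slope at $\pp$. Let $\bar\rho$ be its semisimple residual representation at $\pp$. It lies over the disc $\WW$ of weights with a fixed restriction $\omega^{k_0}$ to the roots of unity. We use the coordinate $w=\kappa(e^p)e^{-2p}-1$, and regard $\WW$ as a Berkovich space over $\CC_p$.

Under $(w,1/\alpha)$, the curve $Z$ maps finitely onto the reduced zero locus of a Fredholm series
\[
A(w,X)=1+\sum_{j\geq1}a_j(w)X^j
\]
(see \cite{CM}). For $\eta\in\WW$, let $s_1(\eta)\leq s_2(\eta)\leq\cdots$ be the slopes of the Newton polygon of $A$ at $\eta$.

Choose $a\in\{3,4\}$ and $b$ with $a+2+2b\equiv k_0\pmod{p-1}$. We recall the ghost series attached to the inertial type $\omega^{a+b+1}\oplus\omega^b$. To each weight $k\geq2$ with $k\equiv k_0\pmod{p-1}$, \cite[\S4]{LTXZ1} attaches two explicit dimensions $d_k^{\rm Iw}$ and $d_k^{\rm ur}$. The integer $y=d_k^{\rm Iw}/2$ increases by one when $k$ increases by $p-1$, and we index the weights by it. Write $w_y\in p\ZZ_p$ for the coordinate of $z^k$, and $u_y=d_k^{\rm ur}$. Then $v(w_y-w_{y'})=1+v(y-y')$. The formula for $d_k^{\rm ur}$ in \cite[Proposition 4.7]{LTXZ1} shows that $u_y$ is non-decreasing, that
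\begin{equation}\label{dims}
0\leq u_y\leq y,\qquad u_{y+p+1}=u_y+2,
\end{equation}
and that $u_y$ takes each positive integer value either $a+2$ or $p-1-a$ times, hence at least five times. With $r^+=\max(r,0)$, put
\begin{equation}\label{tent}
\ell_n(y)=(n-u_y)^+-2(n-y)^++(n-2y+u_y)^+\geq0 .
\end{equation}
The ghost series is
\[
G(w,X)=\sum_{n\geq0}g_n(w)X^n,\qquad g_n(w)=\prod_y(w-w_y)^{\ell_n(y)} .
\]

\begin{theorem}[Liu--Truong--Xiao--Zhao {\cite[Theorems 1.3 and 8.7]{LTXZ2}}]\label{ghost}
Let $\bar r$ be an absolutely irreducible modular representation of $G_\QQ$ with the above inertial type. Let $B(w,X)$ be the characteristic series of $U_p$ over $\WW$ on the $\bar r$-part of the overconvergent cusp forms of a tame level at which $\bar r$ occurs. At every $w\in\WW(\CC_p)$, the positive slopes of $B$ are those of $G$, with all multiplicities multiplied by an integer independent of $w$.
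\end{theorem}

The hypotheses of \cite{LTXZ2} are $p\geq11$ and $2\leq a\leq p-5$, and they hold here.

Let $d_n(y)$ be the distance from $y$ to the set $\{n-1,n\}$. Let $\Omega_n$ be the set of $\eta\in\WW$ such that
\begin{equation}\label{omega}
v_\eta(w-w_y)<\tfrac94+d_n(y)
\end{equation}
for every zero $w_y$ of $g_{n-1}g_n$. It is the complement of finitely many closed discs, so it is open and connected. It contains the annulus $v(w)<1$. Put
\[
e_n(\eta)=v_\eta(g_n/g_{n-1}),\qquad D_n=\deg g_n-\deg g_{n-1}.
\]
On that annulus, $e_n=D_n\,v(w)$. The following lemma is proved in the appendix.

\begin{lemma}\label{comb}\mbox{}
\begin{enumerate}
\item[(i)] One has $D_{n+1}-D_n\geq3$ for $n\geq1$, and $D_{n+2p}=D_n+(p-1)^2$ for large $n$.
\item[(ii)] On $\Omega_n$, the $n$th slope of $G$ is $e_n$, and it has multiplicity one.
\item[(iii)] Fix an arithmetic progression $\NN$ of difference $2p$, and let $K$ be large. Let $w\in\WW(\CC_p)$ have $v(w)\geq1$, and let $y_0\leq pK$ maximize $v(w-w_{y_0})$. Every subinterval of $[\sqrt K,K]$ of length $\sqrt K$ contains an $n\in\NN$ for which $w$ satisfies \eqref{omega} at all zeros $w_y$ of $g_{n-1}g_n$ with $y\neq y_0$.
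\item[(iv)] Let $k$ be a large weight, of index $y_0$. If $n\leq k$ and $v_\eta(w-w_{y_0})=\rho\in[k^{1/4},\infty)$, then
\[
e_n(\eta)=\tfrac{p-1}{2}\,n+\big(\ell_n(y_0)-\ell_{n-1}(y_0)\big)\rho+O(\log k).
\]
\end{enumerate}
\end{lemma}

We now construct the auxiliary curves. Take an imaginary quadratic field in which $p$ splits, and a Hecke character of type $(a+1,0)$ with conductor prime to $p$. Twist it by the finite order characters $\xi$ of an anticyclotomic $\ZZ_l$-extension, where $l\neq p$. The resulting theta series $f_\xi$ are ordinary of weight $a+2$, and they all have the same character. The primes above $p$ are finitely decomposed in that extension. So the reductions $\lambda_\xi\in\Fbar^\times$ of the unit roots take infinitely many values.

The residual representation of $f_\xi$ is absolutely irreducible, because $\omega^{a+1}\neq1$. Theorem \ref{ghost} applies to its twist by $\omega^b$. Let $B_\xi$ be the corresponding series, with the eigenvalues rescaled as in the introduction. The residual representation at $p$ determines $\lambda_\xi$ up to finitely many choices. We discard the $\xi$ for which it is $\bar\rho$; infinitely many values $\lambda_\xi$ remain.

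Let $k'\geq2$ satisfy $k'\equiv b+1\pmod{p-1}$. Choose a point $w^*\in\WW$ of the form $z^{k'}\varepsilon$, with $\varepsilon$ of conductor $p^2$. Specialize the Hida family of $f_\xi$ at $z^{2-k'}\varepsilon$ and apply Coleman's operator $\theta^{k'-1}$ \cite{Cn}. The result is an overconvergent eigenform that contributes to $B_\xi$ at $w^*$. Its eigenvalue is
\begin{equation}\label{theta}
p^{k'-1}\cdot(\text{a unit with reduction }\lambda_\xi).
\end{equation}
Since $v(w^*)=1/(p-1)$, Theorem \ref{ghost} gives an $n$ with $D_n=(p-1)(k'-1)$. By Lemma \ref{comb}(i), the large integers $n$ obtained in this way form an arithmetic progression of difference $2p$. From now on, $\NN$ is this progression.

\begin{proposition}\label{wall}
For each $n\in\NN$, the number $\nu(n)$ of indices $j$ with $s_j(\eta)<e_n(\eta)$ does not depend on $\eta\in\Omega_n$.
\end{proposition}
\begin{proof}
The function $\gamma=g_{n-1}/g_n$ is invertible on $\Omega_n$. By Theorem \ref{ghost} and Lemma \ref{comb}(ii), the first and last coefficients of largest absolute value in $B_\xi(w,\gamma Y)$ have indices independent of $w\in\Omega_n$. Divide the series by the first of them. All its coefficients are then analytic functions on $\Omega_n$ bounded by $1$. By the maximum principle, each of them takes its values in a single residue class. So the series has a reduction $\bar B_\xi\in\Fbar[Y]$ that is the same at all points of $\Omega_n$. Evaluating at $w^*$ and using \eqref{theta}, we see that $\bar B_\xi$ has a root $c_\xi=c_0/\lambda_\xi$, where $c_0\in\Fbar^\times$ does not depend on $\xi$.

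We claim that at every $\eta\in\Omega_n$ the reduction of $A(w,\gamma Y)$, scaled to have norm one, is proportional to a polynomial with coefficients in $\Fbar$. Only points of type 2 require proof, since the others have residue field $\Fbar$. So let $\eta$ be the Gauss point of a closed disc with coordinate $t$, and let $\bar A(t,Y)\in\Fbar(t)[Y]$ be the reduction. All but finitely many residue classes of this disc lie in $\Omega_n$. All but finitely many contain no weight that is locally an integral power of $z$, because such weights in a closed disc are all defined over one finite extension of $\QQ_p$. Call a residue class good if it has both properties.

Suppose the claim fails at $\eta$. Then $\bar A$ has an irreducible factor in $\Fbar[t,Y]$ that involves both variables. There are infinitely many values $c_\xi$, so we can choose $\xi$ and a good class $\bar t_0$ with
\[
\bar A(\bar t_0,c_\xi)=0,\qquad\bar A(t,c_\xi)\neq0\ \text{ in }\Fbar(t).
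\]
On this class, both scaled series lie in $\mathcal{O}_E[[t-t_0]]\langle Y\rangle$. By Hensel's lemma, $B_\xi$ has a monic polynomial factor with reduction $(Y-c_\xi)^r$, where $r\geq1$. The resultant of this factor with $A$ is an element of $\mathcal{O}_E[[t-t_0]]$ with reduction $\bar A(t,c_\xi)^r$. This reduction is neither zero nor a unit, so the resultant has a zero in the class.

Hence $Z$ and the auxiliary curve have points with the same weight and the same $\alpha$. At these points $v(\alpha)=e_n>0$, and the weight is not locally an integral power of $z$. Both $(\varphi,\Gamma)$-modules are therefore extensions \eqref{tri} with the same characters. Both extensions are non-split, because they are \'etale and $v(\alpha)>0$. Moreover $\dim H^1(\RR(\psi))=1$ by \cite[Th\'eor\`eme 0.2]{Co}. So the two local Galois representations are isomorphic. Their reductions differ by our choice of $\xi$, and this contradiction proves the claim.

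Let $J(\eta)$ be the finite set of $j$ for which $|a_j\gamma^j|_\eta$ is maximal. By the claim, the ratio $q$ of any two of these terms satisfies $|q-q_0|_\eta<1$ for a constant unit $q_0$. This is an open condition on $\eta$. The condition that the other terms be strictly smaller is open as well. So $J$ is locally constant on the connected space $\Omega_n$. Its least element is the number of slopes less than $e_n$.
\end{proof}

The first assertion of the next lemma is a case of a question of Coleman and Mazur, for which see \cite{LWX}. We give the short proof that is available here.

\begin{lemma}\label{growth}
As $n\to\infty$ in $\NN$, the non-decreasing function $\nu(n)$ is unbounded, and $\nu(n)=O(n)$.
\end{lemma}
\begin{proof}
At the weight $w^*$ we have $e_n=k'-1$. The points of smaller slope there are classical, so $\nu(n)=O(k')=O(n)$.

Suppose $\nu$ is bounded. Evaluating at a Gauss point of the annulus $v(w)<1$, we see that $A$ is a polynomial, say of degree $d$, and that $\nu(n)=d$ for large $n$. So $a_d$ has no zero on $\Omega_n$ for large $n\in\NN$.

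Every $w\in\WW(\CC_p)$ lies in such an $\Omega_n$. This is clear if $v(w)<1$. Otherwise take $K$ large and $y_0$ as in Lemma \ref{comb}(iii). The support of $n\mapsto\ell_n(y_0)$ has endpoints $2y_0/(p+1)+O(1)$ and $2py_0/(p+1)+O(1)$. It therefore misses a subinterval of $[K/p^2,K]$ of length $2\sqrt K$, and we apply that lemma there.

Thus $a_d$ has no zero on $\WW$, and $v(a_d)$ is constant. Also $v(a_d)\leq dD_nv(w)$ on the annulus, and the right side tends to $0$ at the boundary. So every slope is zero, contrary to our assumption on $Z$.
\end{proof}

\section{Steinberg points}

We keep the notation of the previous section. We assume in addition that the classical points of $Z$ that are Steinberg at $\pp$ are admissible. This is automatic for $F=\QQ$.

\begin{theorem}\label{thmSt}
The curve $Z$ contains infinitely many classical points that are Steinberg at $\pp$. Their Fontaine--Mazur invariants $\LL_\pp$ take infinitely many values.
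\end{theorem}

\begin{proof}
Put $h_n=(p-1)n/2$. For $j\geq1$, let $r_j$ be the least $h_n$ with $n\in\NN$ and $\nu(n)\geq j$. Proposition \ref{wall} says that, for $n\in\NN$ and $\eta\in\Omega_n$,
\begin{equation}\label{pin}
s_j(\eta)<e_n(\eta)\iff r_j\leq h_n .
\end{equation}
By Lemma \ref{growth}, $r_j$ is defined for all $j$, and $\#\{j:r_j\leq R\}=O(R)$.

\medskip\noindent\emph{Step 1: the choice of weights.}
Let $\omega_2$ be a fundamental character of level two. As $k$ runs through the class of $k_0$ modulo $p-1$, the character $\omega_2^{k-1}$ takes $p+1$ values. Restrict $k$ to a class modulo $p^2-1$ for which neither $\omega_2^{k-1}$ nor its inverse occurs in the restriction of $\bar\rho$ to inertia.

Berger, Li and Zhu \cite{BLZ} prove that the crystalline representation $V_{k,a_p}$ has reduction $\operatorname{ind}(\omega_2^{k-1})$ when $v(a_p)>\lfloor(k-2)/(p-1)\rfloor$. At a crystalline point of weight $z^k$ and slope $s$, one has $v(a_p)\geq\min(s,k-1-s)$. Together with classicality, this gives, for our $k$:
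\begin{equation}\label{gap}
\text{every point of $Z$ of weight $z^k$ and slope in }\Big(\frac{k}{p-1},\,k-1-\frac{k}{p-1}\Big)\text{ is Steinberg.}
\end{equation}

Call $j$ \emph{marginal} for $k$ if $r_j$ is within $k^{3/4}$ of one of the three numbers $k/(p+1)$, $k/2$, $pk/(p+1)$. Let $\beta$ be the number of marginal indices. We claim that there is an infinite sequence of $k$ in our class along which
\begin{equation}\label{choice}
\#\{j:k/8\leq r_j\leq k/2\}\geq1,\qquad\beta=o\big(\#\{j:k/8\leq r_j\leq k/2\}\big).
\end{equation}
For $K$ a power of $2$, let $c(K)$ count the $r_j$ in $(K/4,K/2]$. Put $\theta=\limsup\log c(K)/\log K$, which lies in $[0,1]$. For infinitely many $K$ we have $c(K)\geq K^{\theta-1/10}$, and for all $K$ we have $\#\{j:r_j\leq2K\}=O(K^{\theta+1/10})$. A given $j$ is marginal for a proportion $O(K^{-1/4})$ of the $k\in[K,2K]$ in our class, and for none of them if $r_j>2K$. So some such $k$ has $\beta=O(K^{-1/20}c(K))$, which proves the claim. From now on $k$ tends to infinity along this sequence.

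\medskip\noindent\emph{Step 2: a polynomial factor near the weight $k$.}
Let $y_0$ be the index of $k$. By \eqref{dims}, the values of $h_n$ at $n=u_{y_0}$, $y_0$ and $2y_0-u_{y_0}$ are the three numbers of Step 1, up to $O(1)$. The coefficient of $\rho$ in Lemma \ref{comb}(iv) is $+1$ between the first two of these, $-1$ between the last two, and $0$ elsewhere.

Put $\rho_0=\lceil k^{1/4}\rceil$, and let $\Delta$ be the closed disc $v(w-w_{y_0})\geq\rho_0$. For $\rho\geq\rho_0$, let $\eta_\rho$ be the Gauss point of the disc $v(w-w_{y_0})\geq\rho$. Put $\eta_\infty=w_{y_0}$ and $s_j(\rho)=s_j(\eta_\rho)$.

Call $n\in\NN$ \emph{usable} if $n\leq k$ and it satisfies the conclusion of Lemma \ref{comb}(iii) for $w=w_{y_0}$ and $K=k$. Consecutive usable integers are $O(\sqrt k)$ apart. For $y\leq pk$ different from $y_0$, the valuation of $w-w_y$ is constant on $\Delta$. So for usable $n$:
\begin{itemize}
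\item $\eta_\rho\in\Omega_n$ whenever $\rho_0\leq\rho\leq d_n(y_0)$;
\item $\Delta\subset\Omega_n$ if $w_{y_0}$ is not a zero of $g_{n-1}g_n$.
\end{itemize}

Choose usable $n^-$ and $n^+$ of the second kind, with $h_{n^-}=k/(p+1)+O(\sqrt k)$ and $h_{n^+}=pk/(p+1)+O(\sqrt k)$. Let
\[
I=\{j:\nu(n^-)<j\leq\nu(n^+)\},\qquad\mu=|I|.
\]
By \eqref{choice}, $\mu\geq1$ and $\beta=o(\mu)$. By Proposition \ref{wall}, the Newton polygon of $A$ has vertices at $\nu(n^-)$ and $\nu(n^+)$ at every point of $\Delta$. Hence, over $\Delta$, the series $A$ has a polynomial factor of degree $\mu$, with invertible leading coefficient, whose slopes are the $s_j$ with $j\in I$. These slopes lie in $[0,k]$.

An invertible function on a disc has constant valuation, so $\sum_{j\in I}s_j(\rho)$ does not depend on $\rho$. Gauss norms can only decrease when the disc shrinks. Applying this to our factor, we find that for every real $h$
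\begin{equation}\label{major}
\sum_{j\in I}\big(h-s_j(\rho)\big)^+\quad\text{and}\quad\sum_{j\in I}\big(s_j(\rho)-h\big)^+\quad\text{are non-increasing on }[\rho_0,\infty].
\end{equation}

\medskip\noindent\emph{Step 3: most roots at the weight $k$ are Steinberg.}
Put $\rho^*=k/(2p+2)$. Choose usable integers just inside the two ends of the support of $n\mapsto\ell_n(y_0)$, within $O(\sqrt k)$ of those ends. They have $d_n(y_0)=k/(p+1)+O(\sqrt k)$, which exceeds $\rho^*$. So \eqref{pin} and Lemma \ref{comb}(iv) show that every non-marginal $j\in I$ satisfies
\[
\frac{3k}{2(p+1)}-O(\sqrt k)\leq s_j(\rho^*)\leq k-\frac{3k}{2(p+1)}+O(\sqrt k).
\]
Take $h=\frac{4k}{3(p+1)}$ in the first sum of \eqref{major}, and $h=k-\frac{4k}{3(p+1)}$ in the second. At $\rho^*$ only marginal indices contribute, so both sums are $O(\beta k)$. The same bound then holds at $\rho=\infty$.

Since $p\geq11$, we have $\frac{k}{p-1}\leq\frac{6k}{5(p+1)}$. So each $s_j(\infty)$ outside the interval in \eqref{gap} contributes at least a fixed positive multiple of $k$ to one of the two sums. Let $\mu'$ be the number of $j\in I$ with $s_j(\infty)$ inside that interval. We conclude that
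\begin{equation}\label{most}
\mu'=\mu-O(\beta)=\mu-o(\mu).
\end{equation}

These $\mu'$ roots have $\alpha=\pm p^{(k-2)/2}$. Define a coordinate $t$ on $\Delta$ by $1+w=e^{p(k-2+t)}$. Since $Z$ maps finitely onto the reduced curve $A=0$, each branch of that curve through one of these roots is the image of the germ of $Z$ at a Steinberg point $P$. By Lemma \ref{local}(ii), the branch is a graph
\begin{equation}\label{branch}
\alpha=\pm p^{(k-2)/2}\Big(1-\tfrac12\LL_\pp(P)\,t+O(t^2)\Big).
\end{equation}
In particular, there are exactly $\mu'$ such branches.

\medskip\noindent\emph{Step 4: few branches have a given tangent.}
Fix $c\in\overline{\QQ}_p$, and let $\mu''$ be the number of branches \eqref{branch} with $\LL_\pp(P)=c$. We shall prove that $\mu''=o(\mu)$. With \eqref{most}, this shows that no finite set contains all the invariants $\LL_\pp(P)$, which is the theorem.

For large $k$, the function $1+ct/2$ has valuation zero on $\Delta$. Rewrite the factor of Step 2 as a monic polynomial in $Y=p^{-(k-2)/2}(1+ct/2)\alpha$:
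\[
Q(t,Y)=\sum_{i\geq0}t^iQ_i(Y).
\]
Its roots at $\eta_\rho$ have valuations $\sigma_j(\rho)=s_j(\rho)-(k-2)/2$, for $j\in I$. We will estimate in two ways the decrease of
\[
\Phi(\rho)=\sum_{j\in I}|\sigma_j(\rho)|
\]
between $\rho_0$ and $\rho_1=k^{2/3}$.

Let $\rho\in[\rho_0,\rho_1]$. For non-marginal $j\in I$, apply \eqref{pin} and Lemma \ref{comb}(iv) to the usable integers with $h_n$ nearest to $r_j$ on each side. This gives
\[
|\sigma_j(\rho)|=|r_j-k/2|-\rho+O(\sqrt k)>0 .
\]
For marginal $j\in I$, use instead usable integers with $h_n$ on each side of $r_j$, such that $h_n=r_j+O(\rho_1)$ and $d_n(y_0)\geq\rho_1$. This gives $s_j(\rho)=r_j+O(\rho_1)$. Hence
\begin{equation}\label{upper}
\Phi(\rho_0)-\Phi(\rho_1)\leq\mu(\rho_1-\rho_0)+O(\mu\sqrt k+\beta\rho_1)=\big(\mu+o(\mu)\big)(\rho_1-\rho_0).
\end{equation}

For the second estimate, compute the Gauss valuation of $Q$ at $\eta_\rho$ and $|Y|=1$:
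\[
\sum_{j\in I}\min(\sigma_j(\rho),0)=\min_i\big(i(\rho-1)+v(Q_i)\big).
\]
For all but finitely many $\rho\in[\rho_0,\rho_1]$, a single $i$ attains the minimum. Since $\sum\sigma_j$ is constant, we then have $\Phi'(\rho)=-2i$. Moreover, the number of roots of $Q_i$ of valuation zero equals the number of $j$ with $\sigma_j(\rho)=0$. We have just seen that this is at most $\beta$.

Give $t$ weight $1$ and $Y\mp1$ weight $2$. Each branch \eqref{branch} through $(t,Y)=(0,\pm1)$ contributes to $Q$ a factor of weighted order at least $1$. The order is at least $2$ when $\LL_\pp(P)=c$, because the branch is then $Y=\pm1+O(t^2)$. Consider the term $t^iQ_i$, and add the inequalities for the two signs:
\[
\mu'+\mu''\leq2i+2\ord_{Y=1}Q_i+2\ord_{Y=-1}Q_i\leq2i+2\beta .
\]
Integrating over $\rho$ gives
\[
\Phi(\rho_0)-\Phi(\rho_1)\geq(\mu'+\mu''-2\beta)(\rho_1-\rho_0).
\]
Comparing this with \eqref{upper} and \eqref{most}, we obtain $\mu''=o(\mu)$.
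\end{proof}

\section{The non-vanishing of the $L$-invariant}

We can now state our two main results.

\begin{theorem}\label{thmA}
Let $p\geq11$, let $N$ be prime to $p$, let $m\geq1$ be odd, and let $h>0$. Consider the $p$-stabilized newforms $f$ of level $N$, of any weight $k\geq2$ and any character, with slope in $(0,h]$. All but finitely many of them are admissible and satisfy
\[
\LL_m(f)\neq0 .
\]
More generally, $\LL_m$ takes any given value at only finitely many of these forms.
\end{theorem}

\begin{theorem}\label{thmB}
Let $p\geq11$ split completely in the totally real field $F$, and let $m\geq1$ be odd. Let $Z$ be an irreducible component of $\EE$ that has positive slope at every prime above $p$. Then admissible points are Zariski dense in $Z$, and $\LL_m\neq0$ generically on $Z$. More generally, any given $c\in\overline{\QQ}_p$ is generically not an eigenvalue of $\mathbf{L}_m$.
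\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] Neither theorem restricts the residual representation. It may be irreducible or non-generic at $p$, and it may be globally reducible.
\item[(ii)] The complex $L$-function of $\Sym^{2m}V_f\otimes\det^{-m}$ does not vanish at $s=1$. So for the forms with $\LL_m(f)\neq0$, the conjectural leading term formula gives a trivial zero of order exactly $[F:\QQ]$.
\item[(iii)] On an ordinary CM family over $\QQ$, the $L$-invariant is constant \cite{Ha13}. Theorem \ref{thmA} shows that this never happens in positive slope.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $k>2h+2$. A CM form of level prime to $p$ has slope $0$, $(k-1)/2$ or $k-1$, so $f$ is not CM. Also $v(\psi(p))\leq2h<k-1$. Hence $f$ is admissible.

Fix $c$, and let $Z$ be a component of positive slope of the eigencurve of tame level $N$. By Theorem \ref{thmSt} and Lemma \ref{local}(i), it has an admissible point with $\LL_m\neq c$. By Lemma \ref{semi}, each affinoid of $Z$ contains only finitely many admissible points with $\LL_m=c$. Finally, the locus $v(w)\geq1$, $v(\alpha)\leq h$ of the eigencurve is quasi-compact, so it meets only finitely many components. It contains all the forms under consideration.
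\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $c$. We prove the following statement by induction on $|T|$. The case $T=\Sigma$ is the theorem.

\smallskip
\emph{Let $T\neq\emptyset$, and let $Z$ be a component of $\EE_T$ with positive slope at each prime of $T$. Suppose that its classical points are Steinberg at each prime of $\Sigma\setminus T$. Then admissible points are Zariski dense in $Z$, and $S^T$ vanishes generically on $Z$.}
\smallskip

The image of $Z$ in weight space is Zariski open. It therefore contains a Zariski dense set of finite order weights all of whose components have order greater than $2m$. Take a point of $Z$ above such a weight. Multiplying the weights by suitable large powers of $z$, while the slopes remain bounded, we obtain classical points that accumulate at it. At these points the smooth part of $\psi_\qq$ has order greater than $2m$ on $\ZZ_p^\times$, for every $\qq\in T$. They are not CM. Indeed, a CM form has slope $0$ or $k_\qq-1$ if $\qq$ splits in the CM field, and otherwise the smooth part of $\psi_\qq$ is quadratic. So these points are admissible, and they are Zariski dense. Let $P_0$ be one of them.

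Choose $\pp\in T$, and let $C$ be the component through $P_0$ of the curve $\EE_{\{\pp\}}$. By Lemma \ref{local}(ii), $\EE_T$ is smooth at $P_0$, so $C\subseteq Z$. Let $\qq\in T\setminus\{\pp\}$. Along $C$ the weight and character at $\qq$ are fixed, and $v(\alpha_\qq)$ lies in $[0,k_\qq-1]$ by weak admissibility. By the maximum principle it stays in the open interval, as it does at $P_0$. Hence the classical points of $C$ that are Steinberg at $\pp$ are admissible. Theorem \ref{thmSt} provides one of them, $P_1$, with $\LL_\pp(P_1)\neq c$.

Put $T'=T\setminus\{\pp\}$. Let $P$ be any admissible point that is Steinberg at $\pp$ with $\LL_\pp(P)\neq c$. By Lemma \ref{local}(i), the condition $o_\pp=c\lambda_\pp$ on $S(P)$ is equivalent to $\lambda_\pp=0$. Thus
\begin{equation}\label{drop}
S^T(P)=S^{T'}(P).
\end{equation}
If $T'$ is empty, then $S^T(P_1)=0$, and Lemma \ref{semi} finishes the proof.

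Otherwise let $Z'$ be the component through $P_1$ of $\EE_{T'}$. Again $Z'\subseteq Z$ by smoothness. At the primes outside $T'$, the filtered $(\varphi,N)$-modules vary in a vector bundle on a neighbourhood of $P_1$ in $Z'$ \cite{BC}. So near $P_1$ the monodromy operators remain non-zero, and $\LL_\pp$ remains different from $c$. In particular, the relations $\alpha_\qq^2=p^{k_\qq-2}$ for $\qq\notin T'$ hold near $P_1$, hence on all of $Z'$. The classical points of $Z'$ are therefore Steinberg outside $T'$.

By induction, $S^{T'}$ vanishes generically on $Z'$. Admissible points accumulate at $P_1$ in $Z'$, so there is one, $P_2$, with $S^{T'}(P_2)=0$ and $\LL_\pp(P_2)\neq c$. Then $S^T(P_2)=0$ by \eqref{drop}, and Lemma \ref{semi} applies to $Z$.
\end{proof}

\appendix
\section{Estimates for the ghost series}

We prove the four parts of Lemma \ref{comb} in turn.

\medskip\noindent(i) By \eqref{tent}, for $n\geq1$,
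\[
D_{n+1}-D_n=\#\{y:u_y=n\}-2+\#\{y:2y-u_y=n\}\geq3 .
\]
Sum this over $2p$ consecutive large values of $n$. By \eqref{dims}, the result is $p(p+1)-4p+(p+1)=(p-1)^2$.

\medskip\noindent(ii) We must show that, for $j\neq n-1,n$, the point $(j,v_\eta(g_j))$ lies strictly above the line through the points with $j=n-1$ and $j=n$. If $v_\eta(w)<1$, then $v_\eta(g_j)=v_\eta(w)\deg g_j$, and (i) suffices. Otherwise put $\tau_y=v_\eta(w-w_y)-1\geq0$, so that
\[
v_\eta(g_j)=\deg g_j+\sum_y\tau_y\,\ell_j(y).
\]
Replace $\tau_y$ by $0$ whenever $w_y$ is not a zero of $g_{n-1}g_n$. This leaves the values at $n-1$ and $n$ unchanged and does not increase the others. The second difference of the resulting function of $j$, taken at $j=y$, is at least $3-2\tau_y$. It is therefore enough to prove that $\sum\tau_y<3i/2$ when $y$ runs through $i$ consecutive integers, upwards from $n$ or downwards from $n-1$.

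Let $y^*$ maximize $\tau_y$ in this range. By \eqref{omega}, $\tau_{y^*}<\frac54+(i-1)$. For the other $y$, the ultrametric inequality gives $\tau_y\leq v(y-y^*)$. The sum of these valuations is at most $(i-1)/(p-1)$. The total is less than $\frac54+\frac{11}{10}(i-1)<\frac32i$.

\medskip\noindent(iii) For $n\leq K$, the zeros $w_y$ of $g_{n-1}g_n$ have $y\leq pK$, by \eqref{dims}. Suppose \eqref{omega} fails at $w$ for such a $y\neq y_0$. Put $j=\lceil v(w-w_y)-1\rceil$. Then $j\geq2$ and $d_n(y)\leq j-2$. The choice of $y_0$ gives $y\equiv y_0\pmod{p^j}$, so $j=O(\log K)$. A pair $(j,y)$ excludes at most $j-1$ elements of $\NN$. So the number of elements of $\NN$ excluded from an interval of length $\sqrt K$ is at most
\[
\sqrt K\sum_{j\geq2}\frac{j-1}{p^j}+O(\log^2K)=\frac{\sqrt K}{(p-1)^2}+O(\log^2K).
\]
The interval contains $\sqrt K/(2p)+O(1)$ elements of $\NN$, which is more.

\medskip\noindent(iv) Put $\epsilon_n(y)=\ell_n(y)-\ell_{n-1}(y)$. As a function of $y$, it equals $+1$ on one interval, $-1$ on another, and $0$ elsewhere. Both intervals lie in $[0,pk]$. For $y\neq y_0$ in this range, $v_\eta(w-w_y)=1+v(y-y_0)$. On an interval of length $L$ in $[0,pk]$, the sum of $v(y-y_0)$ over $y\neq y_0$ is $L/(p-1)+O(\log k)$. Therefore
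\[
e_n(\eta)=\sum_y\epsilon_n(y)\,v_\eta(w-w_y)=\epsilon_n(y_0)\rho+\frac{p}{p-1}D_n+O(\log k).
\]
By (i), $D_n=(p-1)^2n/(2p)+O(1)$, and the formula follows.\qed

\begin{thebibliography}{LTXZ2}
\bibitem[An]{An} J.~An, \emph{Distribution of slopes for $\mathcal L$-invariants}, preprint, 2024.
\bibitem[BDGP]{BDGP} K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain and G.~Philibert, \emph{Une preuve de la conjecture de Mahler--Manin}, Invent. Math. 124 (1996).
\bibitem[BGW]{BGW} D.~Barrera Salazar, A.~Graham and C.~Williams, \emph{The non-abelian Leopoldt conjecture and equalities of $\mathcal L$-invariants}, arXiv:2603.18961.
\bibitem[Be]{Be} D.~Benois, \emph{A generalization of Greenberg's $\mathcal L$-invariant}, Amer. J. Math. 133 (2011).
\bibitem[BP]{BP} J.~Bergdall and R.~Pollack, \emph{Slopes of modular forms and the ghost conjecture}, IMRN (2019).
\bibitem[BC]{BC} L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).
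\bibitem[BLZ]{BLZ} L.~Berger, H.~Li and H.~J.~Zhu, \emph{Construction of some families of 2-dimensional crystalline representations}, Math. Ann. 329 (2004).
\bibitem[Bu]{Bu} K.~Buzzard, \emph{Eigenvarieties}, in $L$-functions and Galois representations, LMS Lecture Notes 320 (2007).
\bibitem[Cn]{Cn} R.~Coleman, \emph{Classical and overconvergent modular forms of higher level}, J. Th\'eor. Nombres Bordeaux 9 (1997).
\bibitem[CM]{CM} R.~Coleman and B.~Mazur, \emph{The eigencurve}, in Galois representations in arithmetic algebraic geometry, LMS Lecture Notes 254 (1998).
\bibitem[Co]{Co} P.~Colmez, \emph{Repr\'esentations triangulines de dimension 2}, Ast\'erisque 319 (2008).
\bibitem[DHH+]{DHH} E.~Dummit, M.~Hablicsek, R.~Harron, L.~Jain, R.~Pollack and D.~Ross, \emph{Explicit computations of Hida families via overconvergent modular symbols}, arXiv:1510.05795.
\bibitem[Fe]{Fe} P.~Feng, \emph{Arithmetic tensor geometry and the cost of sharing information}, arXiv:2612.21913.
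\bibitem[Gr]{Gr} R.~Greenberg, \emph{Trivial zeros of $p$-adic $L$-functions}, Contemp. Math. 165 (1994).
\bibitem[Ha12]{Ha12} R.~Harron, \emph{On Greenberg's $L$-invariant of the symmetric sixth power of an ordinary cusp form}, Compos. Math. 148 (2012).
\bibitem[Ha13]{Ha13} R.~Harron, \emph{The exceptional zero conjecture for symmetric powers of CM modular forms: the ordinary case}, IMRN (2013), no.~16.
\bibitem[HJ]{HJ} R.~Harron and A.~Jorza, \emph{On symmetric power $\mathcal L$-invariants of Iwahori level Hilbert modular forms}, Amer. J. Math. 139 (2017).
\bibitem[Hi04]{Hi04} H.~Hida, \emph{Greenberg's $\mathcal L$-invariants of adjoint square Galois representations}, IMRN (2004).
\bibitem[Hi07]{Hi07} H.~Hida, \emph{On a generalization of the conjecture of Mazur--Tate--Teitelbaum}, IMRN (2007).
\bibitem[JN]{JN} C.~Johansson and J.~Newton, \emph{Parallel weight 2 points on Hilbert modular eigenvarieties and the parity conjecture}, Forum Math. Sigma 7 (2019).
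\bibitem[KPX]{KPX} K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Ki]{Ki} M.~Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
\bibitem[LTXZ1]{LTXZ1} R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{A local analogue of the ghost conjecture of Bergdall--Pollack}, Peking Math. J. 7 (2024).
\bibitem[LTXZ2]{LTXZ2} R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.
\bibitem[LWX]{LWX} R.~Liu, D.~Wan and L.~Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).
\bibitem[Mo]{Mo} C.~P.~Mok, \emph{$\mathcal L$-invariant of the adjoint Galois representation of modular forms of finite slope}, J. Lond. Math. Soc. 86 (2012).
\bibitem[NT21]{NT21} J.~Newton and J.~Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, II}, Publ. Math. IH\'ES 134 (2021).
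\bibitem[NT22]{NT22} J.~Newton and J.~Thorne, \emph{Symmetric power functoriality for Hilbert modular forms}, arXiv:2212.03595.
\bibitem[NT23]{NT23} J.~Newton and J.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).
\bibitem[Po]{Po} J.~Pottharst, \emph{Analytic families of finite-slope Selmer groups}, Algebra Number Theory 7 (2013).
\bibitem[Zh]{Zh} X.~Zhang, \emph{Selmer groups of symmetric powers of ordinary modular Galois representations}, arXiv:1802.08329.
\end{thebibliography}

\end{document}
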